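# Localization and the Thom isomorphism in extended equivariant cohomology without an invariant splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Uribe proved a Thom isomorphism and a localization theorem for the equivariant cohomology of an exact Courant algebroid, assuming that the action preserves a splitting. We remove this assumption. The Thom isomorphism holds over every extended action, provided an ordinary equivariant Thom form exists. For every extended lift of a torus action, the cohomology localizes to the formal neighbourhood of the fixed set. The Hu–Uribe formula on the fixed set itself holds if and only if the action preserves a single Euler-like section. With isolated fixed points, the localized cohomology is always finitely generated and is computed by finite jets. In general no finite order of jets suffices.

## 1. Introduction

### 1.1 The complex

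A splitting identifies an exact Courant algebroid over $M$ with $TM\oplus T^*M$, with bracket
$$(X+\xi)*(X'+\xi')=[X,X']+L_X\xi'-\iota_{X'}(d\xi-\iota_XH),$$
where $H$ is a closed 3-form. Let $\mathfrak g$ be a finite-dimensional real Lie algebra and let $\delta(\tau)=X_\tau+\xi_\tau$ depend linearly on $\tau\in\mathfrak g$. Put $L_\tau=L_{X_\tau}$ and $A_\tau=d\xi_\tau-\iota_{X_\tau}H$. Following [HU], $\delta$ is an (isotropic) *extended action* if
$$X_{[\sigma,\tau]}=[X_\sigma,X_\tau],\qquad A_{[\sigma,\tau]}=L_\sigma A_\tau-L_\tau A_\sigma,\qquad \xi_\tau(X_\tau)=0.\tag{1}$$
It *preserves the splitting* if all $A_\tau$ vanish.

Choose a basis of $\mathfrak g$, with dual coordinates $u_j$ of degree 2, and put $\widehat S=\mathbb R[[u]]$. On $\Omega(M)[[u]]$ define
$$\iota=\sum u_j\iota_{X_j},\quad L=\sum u_jL_j,\quad A=\sum u_jA_j,\quad \eta=H+\sum u_j\xi_j,$$
$$d_{\mathfrak g}=d-\iota,\qquad D=d_{\mathfrak g}-\eta\wedge .$$
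Then
$$d_{\mathfrak g}\eta=A,\qquad D^2=-(L+A\wedge).\tag{2}$$
Changing the splitting by a 2-form $B$ replaces $\eta$, $A_\tau$, $D$ by $\eta+d_{\mathfrak g}B$, $A_\tau-L_\tau B$, $e^BDe^{-B}$.

Let $\mathbb L_\tau=L_\tau+\mathrm{ad}^*_\tau$ be the usual action on $\Omega(M)[[u]]$. A form is *invariant* if all $\mathbb L_\tau$ kill it. The extended Cartan complex $(C(M),D)$ appears in two versions.

* **(I)** $C(M)=\ker D^2$. This is [HU, Definition 5.1.1] as printed.
* **(II)** $\delta$ is also required to preserve brackets, and $C(M)=\bigcap_\tau\ker(\mathbb L_\tau+A_\tau\wedge)$. This is the version in [CHU, §2].

In version (II), the bracket condition and the identity $dA_\tau=-L_\tau H$ give
$$\mathbb L_\tau\eta=-d_{\mathfrak g}A_\tau.\tag{3}$$
The versions agree when $\dim\mathfrak g=1$. **All results below hold for both.**

Write $\mathcal H(M)$ for the cohomology of $C(M)$. The complex $C(M)$ is a differential module over the ordinary Cartan complex. The data $H,\xi$ can be pulled back along equivariant maps, and pullback of forms is then a chain map.

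If the $X_\tau$ generate an action of a compact connected group $G$ on $M$, we call $\delta$ a *lift* of that action. A lift need not integrate to a $G$-action on the Courant algebroid, and need not preserve any splitting. See [HU, §5.7] and Example 1 below.

### 1.2 Previous results

If a splitting is preserved, then $d_{\mathfrak g}\eta=0$ and one obtains twisted equivariant cohomology. In that case Hu and Uribe proved the Thom isomorphism [HU, §6.5]. For a torus with fixed set $i:F\to M$, they proved that after localization
$$x=i_*\big(i^*x\wedge \mathrm{Eu}^{-1}\big),\tag{4}$$
where $\mathrm{Eu}$ is the equivariant Euler class of the normal bundle [HU, Theorem 7.2.5]. They state in §6.5 that they could not prove the Thom isomorphism for general extended actions.

Caviedes, Hu and Uribe [CHU] developed the twisted case further and left the properties of the general theory open. Baird and Lin [BL] proved Kirwan injectivity and surjectivity, again for $d_{\mathfrak g}\eta=0$. Han and Mathai [HM] proved localization for circle actions when $\iota_XH$ is cancelled by the curvature of a line bundle. Their complex is a different one, in which the differential squares to the Lie derivative of the circle action. I know of no earlier Thom or localization theorem for $\mathcal H(M)$ when no splitting is preserved.

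### 1.3 Results

Let $\pi:Z\to Y$ be an oriented vector bundle of rank $k$, with zero section $i$, on which $\mathfrak g$ acts by linear vector fields. The subscript $cv$ means vertically compact support. A *Thom form* is an element $\Theta\in\Omega_{cv}(Z)[u]$ of total degree $k$ with $d_{\mathfrak g}\Theta=0$ and $\pi_*\Theta=1$. In version (II) we also require it to be invariant.

This notion involves only the vector fields. Thom forms exist when these generate a compact group action [GS, Ch. 10].

**Theorem A (Thom isomorphism).** *Let $\mathfrak g$ be arbitrary, and suppose $Z$ has a Thom form $\Theta$. Consider an extended action on $Z$ with the given vector fields such that, in some splitting,*
$$A=\pi^*i^*A.\tag{5}$$
*Then there is a form $b$ of total degree 2 with $i^*b=0$ such that*
$$C(Y)\to C_{cv}(Z),\qquad a\mapsto e^b\,\pi^*a\wedge\Theta\tag{6}$$
*is a chain homotopy equivalence.*

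Condition (5) is automatic when $\pi$ is an equivariant morphism of extended manifolds as in [HU, §6.1], because then $\eta$ is a pullback in a suitable splitting. So the theorem applies over every extended action on $Y$. This settles the question left open in [HU, §6.5]. Neither hypothesis can be dropped (§3).

For a closed invariant submanifold $Y\subset M$, let $C^{\mathrm{fl}}\subset C(M)$ consist of the elements that are *flat* along $Y$, meaning that they vanish there to infinite order. The quotient $\widehat C(Y)=C(M)/C^{\mathrm{fl}}$ is the complex of Taylor series of cochains along $Y$. Write $\widehat{\mathcal H}(Y)$ for its cohomology.

**Theorem B (localization for all lifts).** *Let a compact connected group $G$ act on a closed manifold $M$, and let $Y$ be a closed invariant submanifold. Suppose $f\in S(\mathfrak g^*)^G$ vanishes in the ordinary equivariant cohomology $H_G(M\setminus Y)$. Then, for every lift, $f$ annihilates the kernel and cokernel of*
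$$\mathcal H(M)\to\widehat{\mathcal H}(Y).$$
*If (5) holds on an invariant tubular neighbourhood of $Y$, then restriction is an isomorphism $\widehat{\mathcal H}(Y)\cong\mathcal H(Y)$.*

For the remaining results, a torus $T$ acts on a closed $n$-manifold $M$, with fixed set $i:F\to M$ and normal bundle $\nu$. The bundle $\nu$ has even rank and is orientable, and we fix an orientation.

By the classical localization theorem [AB], some product $f$ of nonzero linear forms vanishes in $H_T(M\setminus F)$. Fix such an $f$ divisible by every weight of $\nu$. It does not depend on the lift, and $\mathrm{Eu}$ is invertible in $H_T(F)_f$. The subscript $f$ means that $f$ is inverted.

The *anomaly* of a lift is the $T$-average $\bar A$ of $A$. It is independent of the splitting and vanishes exactly when some splitting is preserved (Lemma 2). A vector field is *Euler-like* if it vanishes on $F$ and its linearization on $\nu$ is the Euler field.

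Hu and Uribe define $i_*$ by formula (6) on a tubular neighbourhood, followed by extension by zero. By *a push-forward* we mean any map of this form, for any invariant tubular neighbourhood, any Thom form supported in it, and any $b$ of total degree 2.

**Theorem C (exact range of the Hu–Uribe formula).** *For any lift, the following are equivalent.*

* *(a) Near $F$ there is a section $\mathfrak e$ of the Courant algebroid, with Euler-like anchor, such that $\delta(\tau)*\mathfrak e=0$ for all $\tau$.*
* *(b) On some invariant tubular neighbourhood of $F$, $\bar A=\pi^*i^*\bar A$.*
* *(c) Some push-forward $i_*$ is a chain map $C(F)\to C(M)$, induces an isomorphism $\mathcal H(F)_f\cong\mathcal H(M)_f$, and satisfies (4) for all $x\in\mathcal H(M)_f$.*
* *(d) Some push-forward maps $C(F)$ into $C(M)$.*

*When they hold, $f$ annihilates the kernel and cokernel of $i^*:\mathcal H(M)\to\mathcal H(F)$. They hold whenever $\bigcap_\tau\ker\bar A_\tau\subset TM$ has locally constant rank near $F$.*

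Call such a lift *tame*. The theorem of Hu and Uribe is the case $\bar A=0$.

**Theorem D (isolated fixed points).** *Suppose $F$ is finite, and take any lift.*

1. *$\mathcal H(M)_f$ is finitely generated over $\widehat S_f$. It is the direct sum, over $p\in F$, of the localized cohomologies of complexes of finite-order Taylor polynomials at $p$.*
2. *The map $i^*:\mathcal H(M)_f\to\mathcal H(F)_f$ is an isomorphism if and only if $\bar A$ vanishes near $F$.*

Section 8 shows that these results are sharp. In particular, there is a lift of a circle action on $S^6\times S^1$ with non-torsion classes vanishing to arbitrarily high order along $F$. So the Taylor series in Theorem B cannot be truncated in general.

## 2. A radial homotopy

We construct homotopies on all of $\Omega[[u]]$, where $D^2\ne0$, and then restrict them. Suppose $DK+KD=Q$ and $Q$ commutes with $D$. Then
$$D^2K-KD^2=DQ-QD=0.\tag{7}$$
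So $K$ preserves the complex of version (I). It preserves the complex of version (II) if it commutes with every $\mathbb L_\tau$ and every $A_\tau\wedge$.

**Lemma 1.** *Let $\pi:U\to Y$ be a vector bundle, or an open disc bundle in one. Suppose $U$ has an extended action whose vector fields are linear and which satisfies (5). Let $(C_0(U),D_0)$ be the complex defined by $\eta_0=\pi^*i^*\eta$.*

1. *There is $b$ of total degree 2, with $i^*b=0$, such that $e^b:C_0(U)\to C(U)$ is an isomorphism of complexes.*
2. *The map $i^*:C(U)/C^{\mathrm{fl}}\to C(Y)$ is a homotopy equivalence.*

*Proof.* Let $E$ be the Euler field and $m_t$ scalar multiplication by $t$. Put
$$h=\int_0^1m_t^*\iota_E\,\frac{dt}{t}.$$
This is the usual operator with $dh+hd=1-\pi^*i^*$. It kills pullbacks from $Y$, graded-commutes with multiplication by them, preserves flatness, and satisfies $i^*h=0$. Since the $X_\tau$ are linear, $h$ anticommutes with $\iota$ and commutes with $\mathbb L_\tau$. Hence
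$$d_{\mathfrak g}h+hd_{\mathfrak g}=1-\pi^*i^*=D_0h+hD_0.\tag{8}$$

Put $b=h\eta$. By (2) and (5), $hd_{\mathfrak g}\eta=hA=0$. So $\eta=\eta_0+d_{\mathfrak g}b$, and $De^b=e^bD_0$. This proves part 1 in version (I). In version (II), the two actions have the same $A_\tau$. Moreover $b$ is invariant, since (3) and (5) give $\mathbb L_\tau b=-hd_{\mathfrak g}A_\tau=0$. So part 1 holds there too.

By (7), (8) and the commutation properties above, $h$ preserves $C_0(U)$ and its flat subcomplex. Thus $\pi^*$ and $i^*$ are inverse homotopy equivalences between $C(Y)$ and the quotient of $C_0(U)$ by its flat subcomplex. Multiplication by $e^b$ preserves flatness and $i^*e^b=1$, which gives part 2. ∎

## 3. Proof of Theorem A

We use Atiyah's rotation trick, in the de Rham form due to Paradan and Vergne [PV, §4]; see also [LS]. The point to check is that it gives a homotopy for $D$ on all forms, so that (7) applies.

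By Lemma 1 we may assume that $\eta$ is pulled back from $Y$. Normalize fibre integration by $\pi_*(\pi^*a\wedge\rho)=a\wedge\pi_*\rho$. Then $\pi_*$ and $\mathrm{Th}(a)=\pi^*a\wedge\Theta$ commute with $D$, and $\pi_*\mathrm{Th}=1$.

It suffices to show that $\pi_*$ is a homotopy equivalence, and for this we may change $\Theta$. Let $\sigma(v)=-v$. Averaging $\Theta$ with $(-1)^k\sigma^*\Theta$, we arrange that $\sigma^*\Theta=(-1)^k\Theta$.

Give $Z\oplus Z$ the diagonal vector fields and the form $\eta$ pulled back from $Y$. Let $p_1,p_2$ be its projections to $Z$. The maps
$$\Phi(\rho)=p_1^*\rho\wedge p_2^*\Theta$$
and $p_{1*}$ commute with $D$, and $p_{1*}\Phi=1$.

Consider the rotations
$$R_t(v,w)=(v\cos t+w\sin t,\,-v\sin t+w\cos t),$$
with generating vector field $W$. They commute with the $X_\tau$ and cover the identity of $Y$. So $R_t^*$ commutes with $D$. Since $\iota_W\eta=0$, we also have $D\iota_W+\iota_WD=L_W$.

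At $t=\pi/2$,
$$p_{1*}R_{\pi/2}^*\Phi(\rho)=p_{1*}(p_2^*\rho\wedge p_1^*\sigma^*\Theta)=(-1)^k\pi^*\pi_*\rho\wedge\sigma^*\Theta=\mathrm{Th}(\pi_*\rho).$$
Therefore the operator
$$K=p_{1*}\circ\int_0^{\pi/2}R_t^*\iota_W\,dt\circ\Phi$$
satisfies $DK+KD=\mathrm{Th}\,\pi_*-1$ on $\Omega_{cv}(Z)[[u]]$. All supports involved are proper over $Y$.

By (7), $K$ preserves the complex of version (I). In version (II), each of $\pi_*$, $\mathrm{Th}$ and $K$ commutes with $\mathbb L_\tau$. Each also commutes with multiplication by $A_\tau$, which is an even form pulled back from $Y$. So in both versions the homotopy restricts to $C_{cv}(Z)$. ∎

**The Thom form is necessary.** Suppose $\pi_*$ is surjective in cohomology for $H=0$, $\xi=0$. Take a cocycle mapping to the class of $1$. Its component of total degree $k$ is a Thom form.

**Condition (5) cannot be dropped.** Take $Z=\mathbb R^2$ over a point, with $\mathfrak g=\mathbb R$, $X=0$, $H=0$ and $\xi=x\,ds$, where $s=x^2+y^2$. Then $A=2uy\,dx\wedge dy$, so cochains have no 0-form part. The even cochains are therefore 2-forms, and $D$ kills them. Every $\phi(s)\,ds$ with $\phi$ compactly supported is a cocycle. Thus the odd cohomology of $C_{cv}(Z)$ has infinite rank, whereas $\mathcal H(\mathrm{pt})=\mathbb R[[u]]$.

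## 4. Proof of Theorem B

Choose an invariant polynomial form $\gamma$ on $M\setminus Y$ with $d_{\mathfrak g}\gamma=f$. We may take $\gamma$ odd. We first control its growth near $Y$.

Identify an invariant tubular neighbourhood of $Y$ with the normal disc bundle of radius 3. Choose a smooth $\psi:(0,3)\to(0,3)$ with $\psi(t)=1$ for $t\le1$ and $\psi(t)=t$ for $t\ge2$. The formula $r(v)=\psi(|v|)v/|v|$ extends by the identity to an equivariant self-map of $M\setminus Y$.

Replace $\gamma$ by $r^*\gamma$. It still satisfies $d_{\mathfrak g}\gamma=f$, and near $Y$ it is pulled back from the unit sphere bundle. So in local coordinates every derivative of $\gamma$ grows at most like a power of $|v|^{-1}$.

If $\rho\in C^{\mathrm{fl}}$, then $\gamma\wedge\rho$ therefore extends by zero to a smooth form that is flat along $Y$. It lies in $C(M)$ because $\gamma$ is invariant. Moreover
$$D(\gamma\wedge\rho)+\gamma\wedge D\rho=f\rho.$$
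Thus $f$ annihilates the cohomology of $C^{\mathrm{fl}}$. The first assertion follows from the long exact sequence of
$$0\to C^{\mathrm{fl}}\to C(M)\to\widehat C(Y)\to0.$$

Multiplication by an invariant cutoff function preserves cochains. Hence $\widehat C(Y)$ is unchanged when $M$ is replaced by an invariant neighbourhood of $Y$. The second assertion now follows from Lemma 1. ∎

## 5. A normal form for lifts of torus actions

Put $\mathbf A\rho=A\wedge\rho$ in version (I), and $\mathbf A\rho=(A_j\wedge\rho)_j$ in version (II).

**Lemma 2.** *The anomaly $\bar A$ is independent of the splitting, and there is a splitting in which $A=\bar A$. In such a splitting:*

1. *$\eta$ is invariant, $dA=0$ and $\iota A=0$;*
2. *$\ker\mathbf A$ is an ideal of $\Omega(M)[[u]]$, graded by form degree and stable under $d$, $\iota$ and $T$;*
3. *$C(M)=(\ker\mathbf A)^T$.*

*The same holds on invariant open sets and invariant submanifolds.*

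*Proof.* A change of splitting alters $A_\tau$ by $-L_\tau B$, which has average zero. So $\bar A$ is well defined.

Use a basis of the integral lattice, so that the flow $\phi^j_t$ of $X_j$ has period 1. Put
$$P_j=\int_0^1(\phi^j_t)^*\,dt,\qquad G_j=\int_0^1(t-1)(\phi^j_t)^*\,dt.$$
These operators commute with each other and with every $L_k$. Integration by parts gives $G_jL_j=1-P_j$. Let
$$B=\sum_jP_1\cdots P_{j-1}G_jA_j.$$
By (1), $L_kA_j=L_jA_k$. Hence
$$L_kB=\sum_jP_1\cdots P_{j-1}(1-P_j)A_k=A_k-\bar A_k.$$
Changing the splitting by $B$ makes $A=\bar A$.

We use the following observation twice:

> If $N\in\Omega^2(M)^T[u]$ and $(L+N\wedge)\rho=0$, then $\rho$ is invariant.

Indeed, the Fourier component $\rho_\lambda$ satisfies $2\pi\sqrt{-1}\,\lambda(u)\rho_\lambda=-N\wedge\rho_\lambda$. Since $N$ is nilpotent, a power of $\lambda(u)$ kills $\rho_\lambda$. As $\mathbb C[[u]]$ is a domain, $\rho_\lambda=0$ for $\lambda\neq0$.

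By (2), $d_{\mathfrak t}A=-L\eta$. The left side is invariant and the right side has average zero, so both vanish. The observation with $N=0$ shows that $\eta$ is invariant. Separating form degrees in $d_{\mathfrak t}A=0$ completes part 1.

In version (II), equation (3) now gives $dA_\tau=0$ and $\iota A_\tau=0$ for each $\tau$. Part 2 follows in both versions.

Finally, in both versions cochains are killed by $L+A\wedge$. They are therefore invariant, and part 3 follows. ∎

From now on we use such a splitting. For a circle, part 3 identifies $C(M)$ as a twisted equivariant analogue of Bouché's coeffective complex [Bo].

## 6. Proof of Theorem C

We use a theorem of Bursztyn, Lima and Meinrenken [BLM], in the form stated in [M, §3]. An Euler-like vector field determines a unique maximal tubular neighbourhood embedding in which it becomes the Euler field. By uniqueness, this embedding is equivariant if the field is invariant. The use of Euler-like sections to obtain normal forms also comes from [BLM].

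**(a) ⇒ (b).** Write $\mathfrak e=E+\zeta$ on an invariant neighbourhood of $F$. The hypothesis says that
$$[X_\tau,E]=0,\qquad L_\tau\zeta=\iota_EA_\tau.\tag{9}$$
In the second equation the right side is invariant and the left side has average zero. So $\iota_EA=0$. Take an invariant disc bundle on which $E$ is the Euler field. There $hA=0$ and $dA=0$, so $A-\pi^*i^*A=(dh+hd)A=0$.

**(b) ⇒ (c).** By Theorem B, $f$ annihilates the kernel and cokernel of $i^*$. Define $i_*$ using the form $b$ of Lemma 1. It is a chain map, and
$$i^*i_*a=a\wedge i^*\Theta.$$
The form $i^*\Theta$ represents $\mathrm{Eu}$. After inverting $f$, both $i^*$ and $i^*i_*$ are isomorphisms in cohomology, hence so is $i_*$. The two sides of (4) have the same image under $i^*$, so they are equal.

**(c) ⇒ (d)** is immediate.

**(d) ⇒ (a).** Condition (d) does not depend on the splitting, since a change of splitting only changes $b$. Consider a component of $F$ of dimension $q$. Every ordinary form $a$ on it of degree $q-1$ or $q$ lies in $C(F)$, because its product with any 2-form vanishes. By (d) and Lemma 2,
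$$A\wedge e^b\,\pi^*a\wedge\Theta=0.$$

Along $F$, the 0-form part of $\Theta$ is a nonzero multiple of the product of the normal weights. So at every point $y$ near $F$ it is a nonzero polynomial in $u$. Looking at lowest form degrees shows that $\Theta_y$ is not a zero divisor in $\Lambda T_y^*M[[u]]$. We may cancel it and $e^b$, and we obtain
$$A_\tau\wedge\pi^*a=0\quad\text{near }F,\text{ for all }\tau.$$

Choose covectors $\theta_\alpha$ at $y$ that form a basis of a complement to $\pi^*T^*_{\pi(y)}F$. Write
$$A_\tau=c+\sum_\alpha\theta_\alpha\wedge c_\alpha+\sum_{\alpha<\beta}c_{\alpha\beta}\,\theta_\alpha\wedge\theta_\beta,$$
where $c$ and the $c_\alpha$ come from $\Lambda T^*_{\pi(y)}F$. Forms $a$ of degree $q$ give $c_{\alpha\beta}=0$. Forms of degree $q-1$ then give $c_\alpha=0$; when $q=0$ this is automatic. Thus the Euler field $E$ of the neighbourhood satisfies $\iota_EA_\tau=0$ near $F$. By (9), we can take $\mathfrak e=E$.

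**The constant rank criterion.** Suppose $\mathcal K=\bigcap_\tau\ker A_\tau$ is a subbundle near $F$. By Lemma 2, $\iota_{X_\tau}A_\tau=0$ for all $\tau$. Differentiating at $p\in F$ shows that $\ker A_\tau(p)$ contains the image of the linearization of $X_\tau$. For generic $\tau$ this image is the invariant normal space $\nu_p$. By linearity in $\tau$, $\nu_p\subset\mathcal K_p$.

Take an invariant Euler-like field and project it orthogonally onto $\mathcal K$, using an invariant metric. Since $\nu\subset\mathcal K|_F$, its linearization is unchanged. The resulting field satisfies (9) with $\zeta=0$. ∎

For circle actions, tameness can often be detected by restriction alone.

**Proposition 3.** *Let $T=S^1$ and suppose $i^*\bar A$ has locally constant rank. Then the lift is tame if and only if $\mathcal H(V)_u\to\mathcal H(V\cap F)_u$ is surjective for every invariant open set $V$.*

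*Proof.* Suppose the lift is tame. Over $V\cap F$, rescale the fibres by a positive function so that the support of the Thom form is a closed subset of $V$. The identity $i^*i_*a=a\wedge\mathrm{Eu}$ then gives surjectivity.

Conversely, write $A=u\omega$, and let $i^*\omega$ have rank $2s$ near $p\in F$. By the Darboux theorem for closed forms of constant rank, on a ball $O\subset F$ around $p$ we have
$$i^*\omega=\sum_{a=1}^sdx_a\wedge dy_a,\qquad i^*\xi=\sum_{a=1}^s x_a\,dy_a+dg,\qquad i^*H=d\beta$$
for some function $g$ and 2-form $\beta$. Then $e^{\beta+ug}\,dy_1\wedge\dots\wedge dy_s$ is a cocycle in $C(O)$.

Multiplication by a 2-form of rank $2s$ is injective in degrees less than $s$. So $C(O)$ lies in form degrees at least $s$. Since $D$ raises form degree on $F$, coboundaries have no component of degree $s$.

Apply surjectivity to an invariant tube over $O$. Taking a suitable coefficient of a preimage gives an $s$-form on the tube that is nonzero at $p$ and is killed by $\omega$. Hence $\omega$ has rank at most $2s$ near $p$ in $M$. By semicontinuity its rank there is exactly $2s$. The constant rank criterion applies. ∎

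## 7. Proof of Theorem D

By Theorem B, $\mathcal H(M)_f\cong\bigoplus_{p\in F}\widehat{\mathcal H}(p)_f$. Fix $p$, and choose coordinates $x_1,\dots,x_n$ at $p$ in which $T$ acts linearly. Put
$$R=\mathbb R[[u,x]],\qquad \mathcal F=R\otimes\Lambda(dx_1,\dots,dx_n),\qquad\mathfrak m=(x_1,\dots,x_n)\subset R.$$
Let $J\subset\mathcal F$ be the set of Taylor series at $p$ of elements of $\ker\mathbf A$. By Borel's lemma, every element of $\mathcal F$ is the Taylor series of an element of $\Omega(M)[[u]]$. So $J$ is an ideal. By Lemma 2 and averaging, $\widehat C(p)=J^T$.

Give $x_a$ and $dx_a$ weight 1, and give $u_j$ weight 0. Let $J^w\subset J$ consist of the series all of whose terms have weight at least $w$. It is an ideal, graded by form degree and stable under $d$, $\iota$ and averaging.

The quotient $J^T/(J^w)^T$ is a complex of Taylor polynomials. It embeds in a finite free $\widehat S$-module, so it is finitely generated. Part 1 therefore follows once we show that $(J^w)^T_f$ is $D$-acyclic for large $w$.

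*Step 1: the coordinates act trivially.* Let $I$ be an $\iota$-stable ideal of $\mathcal F$ or of $\widehat S[x]\otimes\Lambda(dx)$. For $\rho\in I$,
$$\iota(dx_a\wedge\rho)+dx_a\wedge\iota\rho=\sum_b\ell_{ab}(u)x_b\,\rho,$$
where $\ell(u)$ is the matrix of the isotropy representation. Its determinant is a nonzero constant times the product of the squares of the weights at $p$. This is a unit in $\widehat S_f$. So each $x_b$ acts as zero on $H(I,\iota)_f$.

*Step 2: the associated graded ideal.* The sum $\operatorname{gr}J=\bigoplus_wJ^w/J^{w+1}$ is an $\iota$-stable ideal of $\widehat S[x]\otimes\Lambda(dx)$. Since $\widehat S[x]$ is Noetherian, $H(\operatorname{gr}J,\iota)_f$ is finitely generated over $\widehat S_f[x]$. By Step 1 it is finitely generated over $\widehat S_f$. It is graded by weight, so it vanishes in all weights at least some $w_0$.

*Step 3: acyclicity for $\iota$.* Fix $w\ge w_0$ and let $\mathcal Z=J^w\cap\ker\iota$. By Step 2, for any $w'\ge w$, every class in $H(J^w,\iota)_f$ has a representative in $(\mathcal Z\cap J^{w'})_f$.

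For $w'\ge n$ we have $J^{w'}\subset\mathfrak m^{w'-n}\mathcal F$. The Artin–Rees lemma, applied to the $R$-submodule $\mathcal Z\subset\mathcal F$, gives $\mathcal Z\cap J^{w'}\subset\mathfrak m\mathcal Z$ for large $w'$. By Step 1 the class is zero. So $J^w_f$ is $\iota$-acyclic. By averaging, so is $(J^w)^T_f$.

*Step 4: acyclicity for $D$.* Let $\rho\in(J^w)^T_f$ satisfy $D\rho=0$, and let $\rho_q$ be its component of lowest form degree. The operators $d$ and $\eta\wedge$ raise form degree, so $\iota\rho_q=0$. Write $\rho_q=\iota\beta$ with $\beta\in(J^w)^T_f$ of form degree $q+1$. Then $\rho+D\beta$ has only components of degree greater than $q$. After at most $n+1$ such steps we reach zero. This proves part 1.

For part 2, if $A$ vanishes near $F$, then Theorem C applies. Otherwise, some $p\in F$ is a limit of points where $A\neq0$. The 0-form part of any cochain vanishes at those points, hence also at $p$. So $\mathcal H(M)\to\mathcal H(p)=\widehat S$ is zero, and $i^*$ is not surjective even over the fraction field of $\widehat S$. ∎

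## 8. Examples

In all the examples $\mathfrak g=\mathbb R$, so the only condition in (1) is $\xi(X)=0$.

**Example 1: tame lifts beyond the earlier theorem.** Let $N$ be a closed connected manifold of dimension $n\ge4$, with an effective circle action and nonempty fixed set $F$. Let the circle rotate the first coordinate of the torus $\mathbb T^n$. On $\mathbb T^n$ put
$$H=\phi(t_2,t_3)\,dt_1\wedge dt_2\wedge dt_3,$$
where $\phi$ has small support and nonzero integral.

Remove an invariant tube around a free orbit of $N$. Remove another from $\mathbb T^n$, disjoint from $\operatorname{supp}H$ and from $\mathbb T^3\times\{0\}$. Glue equivariantly to obtain $M$, extend $H$ by zero, and take $\xi=0$.

We have $\int_{\mathbb T^3}H\ne0$, while $H^3_{S^1}(\mathbb T^3)=H^3(\mathbb T^2)=0$. So $[H]$ has no equivariant extension. Hence *no* lift of the circle action to this Courant algebroid preserves a splitting. Our lift is nevertheless tame, since $H=0$ near $F$. Formula (4) holds, and
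$$\mathcal H(M)_u\cong H^*(F)\otimes\mathbb R((u)).$$

**Example 2: restriction can be neither injective nor surjective after localization.** Let the circle act on $S^6\subset\mathbb C^3\times\mathbb R$ by scalar multiplication on $\mathbb C^3$. The fixed points are the two poles. For $k\ge1$ and a constant $c\neq0$, put
$$g=|z_3|^2,\qquad q_k=|z_1|^{2k}+|z_2|^{2k},\qquad H=0,\qquad\xi=c\,g\,dq_k.$$
Then $A=cu\,dg\wedge dq_k$ is invariant and is nonzero on a dense set. So cochains have no 0-form part, and $i^*=0$.

The form $dq_k$ is a cocycle. We claim that its class is not torsion. Otherwise $u^Ndq_k=D\beta$ for some $N$ and some cochain $\beta$. Taking the coefficient of $u^N$ in the 1-form part of this equation gives a smooth 2-form $\omega$ with
$$\iota_X\omega=dq_k,\qquad\omega\wedge dg\wedge dq_k=0.$$
Let $X'$ be the part of $X$ that rotates $z_1$ alone, and put $\alpha=\iota_{X'}\omega$. Since $X'$ preserves $g$ and $q_k$, we get $\alpha\wedge dg\wedge dq_k=0$.

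Near a pole, use $z$ as coordinates and pull back to the real points $z=x\in\mathbb R^3$. Writing $\alpha=\sum\alpha_a\,dx_a$ there, we obtain
$$\alpha_1x_2^{2k-1}=\alpha_2x_1^{2k-1}.\tag{10}$$
On the $x_1$-axis $X'=X$, so $\alpha_1(x_1,0,0)=2k\,x_1^{2k-1}$. On the $x_2$-axis $X'=0$, so $\alpha_2(0,x_2,0)=0$. The Taylor coefficient of $x_1^{2k-1}x_2^{2k-1}$ in (10) is therefore $2k$ on the left and $0$ on the right. This contradiction proves the claim.

The cocycle $dq_k$ vanishes to order $2k-1$ at both poles. So the jet order in Theorem D cannot be bounded in terms of the circle action on $M$.

**Example 3: infinite jets are needed in Theorem B.** Take $M=S^6\times S^1$, with trivial action on the second factor. Choose disjoint open arcs $I_k\subset S^1$ and functions $\chi_k,\psi_k\in C_c^\infty(I_k)$, with $\chi_k\not\equiv0$ and $\psi_k=1$ near $\operatorname{supp}\chi_k$. Make the $\chi_k$ small enough that
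$$\xi=\sum_k\chi_k\,g\,dq_k$$
converges in $C^\infty$, and put $H=0$.

The form $\rho_k=d(\psi_kq_k)$ is closed and basic, and $\xi\wedge\rho_k=0$. So it is a cocycle. On a slice $S^6\times\{t\}$ with $\chi_k(t)\ne0$, it restricts to the non-torsion class of Example 2. Thus $[\rho_k]$ is not torsion, although $\rho_k$ vanishes to order $2k-1$ along $F$. For this single lift, no finite-order neighbourhood of $F$ detects all of $\mathcal H(M)_u$.

**Example 4: bijectivity of $i^*$ alone does not imply tameness.** Take the product of Example 2 with a circle with coordinate $t$, and add $dt$ to $\xi$. This lift is not tame, since $i^*A=0$ but $A$ does not vanish near $F$.

The operator $\iota_{\partial_t}$ preserves cochains, and
$$D\iota_{\partial_t}+\iota_{\partial_t}D=L_{\partial_t}-u.$$
On cochains with zero average in $t$, the right side is invertible by a geometric series in $u$. On cochains independent of $t$, it equals $-u$. So $\mathcal H(M)_u=0$, and likewise $\mathcal H(F)_u=0$. This is why Theorem C is stated in terms of formula (4), and Proposition 3 in terms of all invariant open sets.

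**Example 5: localization needs a hypothesis on the vector fields.** Let $M=\Gamma\backslash SL_2(\mathbb R)$ with $\Gamma$ a cocompact lattice. Take left-invariant vector fields with
$$[X_0,X_\pm]=\pm2X_\pm,\qquad[X_+,X_-]=X_0,$$
and dual forms $\theta^0,\theta^\pm$. Then $d\theta^-=2\theta^0\wedge\theta^-$.

For $X=X_+$, $H=0$ and $\xi=0$, the form
$$2\,\theta^+\wedge\theta^0\wedge\theta^-+u\,\theta^-$$
is a cocycle with nonzero integral. Integration kills coboundaries, so its class is not torsion. Yet $X$ has no zeros. So localization at the zero set can fail if the underlying vector fields are not required to come from a compact group.
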